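\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Om}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title[Modularity with the least number of primes]{Proving modularity for a given elliptic curve with the least number of primes}
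\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, modularity, Faltings-Serre method}
\subjclass[2020]{Primary: 11G05; Secondary: 11F80}

\begin{abstract}
Dieulefait, Guerberoff and Pacetti decide whether an elliptic curve and an automorphic form over an imaginary quadratic field have the same $L$-series by comparing them at finitely many primes. We give an algorithm that uses the least possible number of primes: the number $r$ of independent quadratic extensions with the allowed ramification. We also show that $\max(r,4)$ primes single out the Tate module of a non-CM curve among all $2$-adic representations with the given ramification, determinant and coefficient field. Up to twist four primes suffice, whatever the conductor and the residual image. The method works over every number field and in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

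Modularity of elliptic curves over imaginary quadratic fields was first proved one curve at a time. General results came with Allen-Khare-Thorne \cite{AKT} and Caraiani-Newton \cite{CN}, and the recent preprint \cite{OpenAI} treats all curves. To show that a given form, or a given Galois representation, is the one attached to a given curve, one uses Faltings-Serre's method (\cite{Faltings}, \cite{Serre85}, \cite{Livne}). It produces a finite set of primes at which the traces have to be compared.

Dieulefait, Guerberoff and Pacetti \cite{DGP} turned the method into an algorithm for imaginary quadratic fields. Let $r$ be the number of independent quadratic extensions unramified outside the bad primes. When the residual image is a $2$-group their set has $2^r-1$ primes, and Livn\'e's non-cubic sets still have at least $r+\binom r2+\binom r3$. For the other images its size depends on ray class groups of the $2$-division field. Later versions (\cite{Grenie}, \cite{AC}, \cite{BPPTVY}, \cite{Duan}, \cite{FS}) also start from the residual representation, and take their primes from extensions built over the field that it cuts out. Here we determine how many primes are really needed.

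\begin{thm}\label{main}
Let $K$ be an imaginary quadratic field and $\E/K$ an elliptic curve without complex multiplication. Let $S$ be a finite set of primes containing those that divide $2$, the discriminant of $K$ or the conductor of $\E$. Let $2^r$ be the degree over $K$ of the compositum of its quadratic extensions unramified outside $S$.
\begin{enumerate}[\rm(1)]
\item Given a finite extension $L/\Q_2$, one can compute a set $T$ of $\max(r,4)$ primes outside $S$ with the following property. If $\rho':G_K\to\GL_2(L)$ is continuous, unramified outside $S$, has cyclotomic determinant, and $\tr\rho'(\Frob_\p)=a_\p(\E)$ for all $\p\in T$, then $\rho'\simeq\rho_{\E,2}\otimes L$.

One can also compute four primes at which these traces agree if and only if $\rho'$ is a quadratic twist of $\rho_{\E,2}\otimes L$.
\item Given $d\ge1$, one can compute a set $T$ of $r$ primes outside $S$ with the following property. Let $f$ be a weight $2$ newform over $K$ with trivial character, level supported on $S$ and Hecke field of degree at most $d$. Then $L(f,s)=L(\E,s)$, bad factors included, if and only if $a_\p(f)=a_\p(\E)$ for all $\p\in T$.

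Up to quadratic twist, one computable prime suffices.
\item No set $T$ of fewer than $r$ primes has the property in {\rm(1)} or in {\rm(2)}.
\end{enumerate}
\end{thm}

By Kummer theory $r=1+\#S+\dim_{\mathbb F_2}Cl_S(K)[2]$, where $Cl_S(K)$ is the $S$-class group. So (2) is always optimal, and (1) is optimal as soon as $\#S\ge3$. Part (2) concerns finitely many forms, and it follows quickly from ideas of Faltings and of Rajan \cite{Rajan}. The substance is in (1), where the competitors $\rho'$ move in families for whose dimension we have no uniform bound. It is a case of Theorem \ref{general}, which holds over any number field.

We do not divide into cases according to the residual image. The competitors close to $\rho_{\E,2}$ are controlled by a tangent space in characteristic zero, which has dimension at most four. All the others are excluded at no further cost, by choosing one Frobenius element whose trace approximates a cut-off function on the space of representations. What we optimize is the number of primes: we prove no bound for their norms, and for practical computation the algorithm of \cite{DGP} remains preferable.

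Section 2 states the algorithms and the general theorem. Section 3 collects what we need about the representations attached to curves and to forms. Section 4 develops a version of Faltings-Serre's method in characteristic zero. Section 5 contains the proofs, and Section 6 returns to the examples of \cite{DGP}.

\section{Algorithm}

\begin{notation}
Let $K$ be a number field, $\ell$ a prime number, and $S$ a finite set of primes of $K$ containing those above $\ell$. By $\Gamma$ we denote the Galois group of the maximal extension of $K$ unramified outside $S$ and the infinite places. The Hermite-Minkowski theorem gives:
\begin{equation}\tag{F}
\text{for a finite group $G$, the set $\Hom_{\rm cont}(\Gamma,G)$ is finite and computable.}
\end{equation}
Let $L/\Q_\ell$ be a finite extension, with ring of integers $\Om$ and uniformizer $\varpi$. We fix a continuous representation $\rho:\Gamma\to\GL_n(\Om)$, $n\ge2$, which is \emph{strongly irreducible}: its restriction to every open subgroup is absolutely irreducible over $L$.

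Let $X$ be the set of continuous homomorphisms $x:\Gamma\to\GL_n(\Om)$ with $\det x=\det\rho$. Isomorphism always means isomorphism over $L$, so every $n$-dimensional representation over $L$ with this determinant is isomorphic to an element of $X$. A \emph{twist} of $\rho$ is a representation isomorphic to $\rho\otimes\chi$ with $\chi\in\Xi:=\Hom_{\rm cont}(\Gamma,\mu_n(L))$. Let $r$ be the least number of generators of $\Xi$. Put
\[
V=H^1(\Gamma,\ad^0\rho\otimes L),\qquad h=\dim_LV,\qquad m=\max(r,h,1).
\]
Each $g\in\Gamma$ defines a linear form $\lambda_g(c)=\tr(c(g)\rho(g))$ on $V$, which depends only on the conjugacy class of $g$. Two representations \emph{agree} on a set of elements of $\Gamma$ (or of primes) if they have the same traces at these elements (or at the Frobenius elements).
\end{notation}

\begin{defi}
A finite set $T$ of primes outside $S$ is a \emph{test set} if every $x\in X$ that agrees with $\rho$ on $T$ is isomorphic to $\rho$. It is \emph{strict} if moreover the forms $\lambda_{\Frob_\p}$, $\p\in T$, span $V^*$. By $\tau(\rho)$ we denote the least size of a strict test set.
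\end{defi}

Strictness says that $T$ also detects the non-trivial deformations $(1+\epsilon c)\rho$ over $L[\epsilon]/(\epsilon^2)$ (cf. \cite{Mazur}).

\begin{thm}\label{general}
Every test set has at least $r$ elements, and $\tau(\rho)\ge m$. Furthermore:
\begin{enumerate}[\rm(1)]
\item If $n=2$ then $\tau(\rho)\le\max(r+1,h)$. We have $\tau(\rho)=m$ if $\ell$ is odd, or if some $\chi\in\Xi$ ramifies at a real place or at a prime not dividing $2$.
\item If $n=2$ and $k\ge\max(h,1)$, there is a set of $k$ primes, whose forms $\lambda_{\Frob_\p}$ span $V^*$, on which $x\in X$ agrees with $\rho$ if and only if $x$ is a twist of $\rho$.
\item For every $n$, $\tau(\rho)\le m+4n^2$.
\end{enumerate}
\end{thm}

\subsection{Comparison with a Galois representation}\label{alg1}
The input is $K$, $S$, $L$, an integer $k$, and a procedure that computes $\rho$ modulo any power of $\varpi$. For an elliptic curve the torsion points give such a procedure.
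\begin{enumerate}
\item Enumerate the quadruples $(T,b,M,M')$, where $T$ is a set of $k$ primes outside $S$ and $0\le2b<M\le M'$ are integers. Perform steps (2) and (3) for each of them.
\item List the trace zero cocycles $c:\Gamma\to M_n(\Om/\varpi^M)$ that satisfy $\tr(c(\Frob_\p)\rho(\Frob_\p))=0$ for all $\p\in T$. Check that for each one there is $A\in M_n(\Om)$ with
\[
\varpi^bc(g)\equiv\rho(g)A\rho(g)^{-1}-A\pmod{\varpi^{b+1}}\quad\text{for all }g.
\]
\item List the homomorphisms $y:\Gamma\to\GL_n(\Om/\varpi^{M'})$ that have determinant $\det\rho$ and agree with $\rho$ on $T$. Check that for each one there is $B\in M_n(\Om)$, whose determinant has valuation $v\le M'-M$, with
\[
y(g)B\equiv B\rho(g)\pmod{\varpi^{M+v}}\quad\text{for all }g.
\]
\item As soon as both checks succeed, output $T$.
\end{enumerate}
Steps (2) and (3) are finite computations by (F). We will prove that the output is a strict test set, and that the algorithm stops if and only if $k\ge\tau(\rho)$.

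\subsection{Comparison with an automorphic form}\label{alg2}
The input is $K,\E,S,d$ as in Theorem \ref{main}. Take $\rho=\rho_{\E,2}$, and let $L$ be the compositum of the extensions of $\Q_2$ of degree at most $2d$.
\begin{enumerate}
\item Compute a finite set $T_0$ of primes whose Frobenius elements meet every conjugacy class of every quotient of $\Gamma$ of order at most $\#(\Om/\varpi)^8$.
\item List the finite set $\Lambda$ of tuples $(a_\p)\in\Om^{T_0}$ in which each $a_\p$ is an algebraic integer of degree at most $d$, all of whose complex conjugates have absolute value at most $N\p+1$.
\item Enumerate the pairs $(T,M)$, where $T$ is a set of $r$ primes outside $S$ and the elements of $\Lambda$ are distinct modulo $\varpi^M$. For each pair, list the homomorphisms $y:\Gamma\to\GL_2(\Om/\varpi^M)$ that have determinant $\det\rho$, agree with $\rho$ on $T$, and whose traces on $T_0$ are the reduction of an element of $\Lambda$.
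\item As soon as all the listed $y$ agree with $\rho$ on $T_0$, output $T$.
\end{enumerate}

\begin{remark}\label{twistalg}
To compare up to twist, restrict both algorithms to primes at which every $\chi\in\Xi$ is trivial, and allow $y$ to be replaced by some $y\otimes\chi$ in the last check. In the second algorithm take $\#T=1$.
\end{remark}

\section{The representations attached to curves and to forms}

If $\E/K$ has no complex multiplication, the image of $\rho_{\E,\ell}$ is open in $\GL_2(\Z_\ell)$ (see \cite{Serre68}). Hence $\rho_{\E,\ell}$ is strongly irreducible.

Let $K$ be imaginary quadratic. By a weight $2$ newform $f$ with trivial character we mean a cuspidal automorphic representation of $\GL_2(\mathbb A_K)$ that has trivial central character and is cohomological for the trivial coefficient system. The following result extends those of Harris-Soudry-Taylor, Taylor and Berger-Harcos used in \cite{DGP}.

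\begin{thm}[\cite{HLTT}, \cite{Scholze}, \cite{Varma}]\label{galrep}
For each embedding of the Hecke field of $f$ in $\bar\Q_\ell$ there is a continuous semisimple $\rho_{f,\ell}:G_K\to\GL_2(\bar\Q_\ell)$ with the following properties at every $\p\nmid\ell$. Its Weil-Deligne representation has the same semisimplification as the suitably normalized local parameter of $f$. If $\p$ does not divide the level, it is unramified and $\Frob_\p$ has characteristic polynomial $z^2-a_\p(f)z+N\p$.
\end{thm}

This representation can be realized over an extension of degree at most $2$ of its field of traces. The $a_\p(f)$ are algebraic integers. Their conjugates are again eigenvalues of cusp forms, so they are bounded by $N\p+1$. Thus, in the setting of \S\ref{alg2}, $\rho_{f,2}$ gives an element of $X$ whose traces on $T_0$ lie in $\Lambda$.

The next lemma is known (cf. \cite{AKT}). It makes a comparison at the bad primes unnecessary.

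\begin{lemma}\label{bad}
If $\rho_{f,2}\simeq\rho_{\E,2}$, then $f$ and $\E$ have the same local parameter at every prime. In particular $L(f,s)=L(\E,s)$.
\end{lemma}

\begin{proof}
Almost all $a_\p$ coincide, so $\rho_{f,\ell}\simeq\rho_{\E,\ell}$ for all $\ell$. By Theorem \ref{galrep} the two parameters at any $\p$ have the same semisimplification. If it is not of the form $\psi\oplus\psi|\cdot|$, both monodromy operators vanish. If it is, both are non-zero: the local component of $f$ is infinite-dimensional, and $\E$ cannot have potentially good reduction, since the Frobenius eigenvalues have different absolute values.
\end{proof}

To bound $h$ we use the vanishing of a Bloch-Kato Selmer group.

\begin{thm}[\cite{NT}, \cite{ACHTW}]\label{selmer}
Let $K$ be totally real or CM, and let $\E/K$ have no complex multiplication. Then $H^1_f(K,\ad^0\rho_{\E,\ell}\otimes\Q_\ell)=0$ for every $\ell$.
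\end{thm}

The totally real case is Theorem 5.5 of \cite{NT}. The CM case is an instance of the main theorem of \cite{ACHTW}, which has no residual hypothesis and applies to automorphic representations that are pure and have enormous image. Indeed, $\E$ becomes modular over a finite CM extension $K'$ by \cite{ACC}, and restriction to $K'$ is injective on $H^1_f$. The Tate module is pure, and the image of $G_{K'(\zeta_{\ell^\infty})}$ is open in $\SL_2(\Z_\ell)$, hence enormous. Theorem \ref{selmer} is used only for the upper bound below, that is, for the number $4$ in Theorem \ref{main}(1).

\begin{prop}\label{hbound}
Let $K$ have $s_1$ real and $s_2$ complex places, and let $\rho=\rho_{\E,\ell}$ for a non-CM curve with good reduction outside $S$. Then $h\ge2s_1+3s_2$. If $K$ is totally real or CM, then $h\le2[K:\Q]$.
\end{prop}

\begin{proof}
Put $U=\ad^0\rho\otimes L$. The global Euler characteristic formula gives $h=2s_1+3s_2+\dim H^2(\Gamma,U)$.

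For $\p\in S$ there is no non-zero $G_{K_\p}$-map $\rho\to\rho(1)$. If the reduction is potentially good, this follows from the weights of Frobenius. Otherwise $\rho$ is, up to a quadratic twist, a non-split extension of $\Q_\ell$ by $\Q_\ell(1)$, and no non-zero quotient of it embeds in $\rho(1)$. By local duality $H^2(K_\p,U)=0$. The local Euler characteristic formula and \cite[Corollary 3.8.4]{BK} then show that $H^1(K_\p,U)/H^1_f(K_\p,U)$ is zero for $\p\nmid\ell$ and has dimension $3[K_\p:\Q_\ell]-[K_\p:\Q_\ell]$ for $\p\mid\ell$. By Theorem \ref{selmer}, $V$ embeds in the sum of these quotients.
\end{proof}

\begin{remark}
If $K$ is totally real, Theorem \ref{general} therefore gives
\[
\tau(\rho_{\E,\ell})=\max(r,2[K:\Q])
\]
for every $\ell$ (for $\ell=2$, use the character of $K(\sqrt{-1})$). Over $\Q$, two primes determine the Tate module up to twist.

If $K$ is imaginary quadratic then $h\in\{3,4\}$. One expects $H^2(\Gamma,U)=0$, which would replace $4$ by $3$ in Theorem \ref{main}. We do not prove this.
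\end{remark}

\section{Faltings-Serre's method in characteristic zero}

\subsection{Consequences of strong irreducibility}

\begin{lemma}\label{irred}
Let $\Gamma'$ be an open normal subgroup of $\Gamma$, let $\Delta=\Gamma'\cap\ker\det\rho$, and let $\sigma\in\Gamma$.
\begin{enumerate}[\rm(1)]
\item $\rho(\sigma\Delta)$ spans $M_n(L)$.
\item If $0\ne c\in V$, then $\lambda_g(c)\ne0$ for some $g\in\sigma\Delta$.
\item If $x\in X$ agrees with $\rho$ on $\sigma\Delta$, then $x$ is a twist of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity component $G$ of the Zariski closure of $\rho(\Gamma)$ acts absolutely irreducibly. So it is reductive with scalar centre, and $[G,G]$ acts absolutely irreducibly too. As $\Delta\supset[\Gamma',\Gamma']$, the closure of $\rho(\Delta)$ contains $[G,G]$. Apply Burnside's theorem.

(2) Put $\rho_c=(1+\epsilon c)\rho$. The $L$-span $R$ of $\rho_c(\Delta)$ is an algebra that maps onto $M_n(L)$, so $R\cap\epsilon M_n(L)$ is $0$ or $\epsilon M_n(L)$. In the first case $R$ is the graph of a derivation of $M_n(L)$, which is inner, so $c|_\Delta$ is a coboundary. Since $\ad^0\rho$ has no $\Delta$-invariants, inflation-restriction gives $c=0$, which is false. Hence $\rho_c(\Delta)$ spans $M_n(L[\epsilon])$ over $L$, and so does $\rho_c(\sigma\Delta)$. Now use $\tr\rho_c(g)=\tr\rho(g)+\epsilon\lambda_g(c)$.

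(3) We have $\tr(x(\sigma)x(a))=\tr(\rho(\sigma)\rho(a))$ for all $a\in L[\Delta]$. If $x|_\Delta\not\simeq\rho|_\Delta$, then $\rho|_\Delta$ is not a constituent of $x|_\Delta$. So $\rho$ maps the annihilator of $x$ in $L[\Delta]$ onto $M_n(L)$, which contradicts the equality. After conjugation we may thus assume $x=\rho$ on $\Delta$. Then $x(g)\rho(g)^{-1}$ commutes with $\rho(\Delta)$, so it is scalar and defines an element of $\Xi$.
\end{proof}

\begin{remark}\label{choice}
By (1) and (2), the conditions $\tr\rho(g)\ne0$ and $\lambda_g(c)\ne0$ define dense open subsets of $\Gamma$. Given $k$ non-empty open subsets of $\Gamma$ and a subspace of $V^*$ of codimension at most $k$, we can therefore choose successively one $g_i$ in each subset, with $\tr\rho(g_i)\neq0$, so that the $\lambda_{g_i}$ and the subspace span $V^*$.
\end{remark}

\subsection{The universal representation}
Matrices carry the maximum norm, and $X$ carries the metric $\|x-y\|=\sup_g|x(g)-y(g)|$. It is complete, and totally bounded by (F), so it is compact. Fix cocycles $c_1,\dots,c_h$ with values in $M_n(\Om)$ that represent a basis of $V$. For $\xi\in V^*$ put $|\xi|=\max|\xi(c_i)|$.

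An element $F$ of $\cB$ will be a pair consisting of a Lipschitz function $X\to L$, also written $F$, and an arbitrary linear form $\partial F\in V^*$. We multiply by the rule $\partial(FF')=F(\rho)\partial F'+F'(\rho)\partial F$, and set
\[
\|F\|=\max\Big(\sup_x|F(x)|,\ \sup_{x\ne y}\frac{|F(x)-F(y)|}{\|x-y\|},\ |\partial F|\Big).
\]
Then $\cB$ is a commutative ultrametric Banach algebra over $L$. Its idempotents are the characteristic functions of open and closed subsets, with $\partial=0$.

Let $u(g)\in M_n(\cB)$ be the matrix whose value at $x$ is $x(g)$, with $\partial u(g)(c_i)=c_i(g)\rho(g)$. Then $u$ is a homomorphism, $\|u(g)\|\le1$, and $\det u(g)$ is the constant $\det\rho(g)$.

Moreover $u$ is continuous. Indeed, if $x\ne y$ and $\varepsilon\in L$ satisfies $|\varepsilon|=\|x-y\|$, then
\[
g\longmapsto\begin{pmatrix}x(g)&\varepsilon^{-1}(x(g)-y(g))\\0&y(g)\end{pmatrix}
\]
is a continuous homomorphism to $\GL_{2n}(\Om)$. By (F), for each $M$ there is one open subgroup on which all of these are trivial modulo $\varpi^M$.

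Put $t(g)=\tr u(g)$, so that $\partial t(g)=\lambda_g$. Let $\cT\subset\cB$ be the closed $L$-span of the $t(g)$. It contains the trace of every element of the closed algebra spanned by $u(\Gamma)$. Its elements take equal values at isomorphic representations.

\subsection{Representations close to $\rho$}
A \emph{solution} for $(F_1,\dots,F_k)\in\cT^k$ is an $x\in X$ with $F_i(x)=F_i(\rho)$ for all $i$. Let $C\subset X$ be closed. The tuple is \emph{good on $C$} if the $\partial F_i$ span $V^*$ and every solution in $C$ is isomorphic to $\rho$.

\begin{prop}\label{local}
\begin{enumerate}[\rm(1)]
\item If the $\partial F_i$ span $V^*$, the solutions in $C$ that are not isomorphic to $\rho$ form a compact set.
\item The tuples that are good on $C$ form an open subset of $\cT^k$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D(x)=\inf\{\|y-\rho\|:y\in X,\ y\simeq x\}\le1$. If $D(x)=0$ then $x$ has the trace of $\rho$, so $x\simeq\rho$. If $D(x)>0$, the infimum is attained because the valuation is discrete. The sets $\{D<\eta\}$, $\eta\le 1$, are open, as one sees by conjugating nearby points by the same matrix.

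Assume that the $\partial F_i$ span $V^*$. We claim that there are $\eta,\kappa>0$ such that
\begin{equation}\label{lip}
\max_i|F_i(x)-F_i(\rho)|\ge\kappa D(x)
\end{equation}
whenever $D(x)<\eta$. If not, there are $x_j\in X$ and $\varepsilon_j\in L^\times$ with
\[
\|x_j-\rho\|=D(x_j)=|\varepsilon_j|\to0,\qquad\varepsilon_j^{-1}(F_i(x_j)-F_i(\rho))\to0\quad\text{for all }i.
\]
Write $x_j=(1+\varepsilon_jb_j)\rho$. The map $b_j:\Gamma\to M_n(\Om)$ is a trace zero cocycle modulo $\varepsilon_j$. By (F) there are finitely many cocycles modulo each power of $\varpi$, so we may assume that $b_j$ converges uniformly to a cocycle $c$.

If we had $c(g)=\rho(g)A\rho(g)^{-1}-A$ with $A\in M_n(L)$, the conjugate of $x_j$ by $1+\varepsilon_jA$ would be at distance $o(|\varepsilon_j|)$ from $\rho$, against the definition of $D$. So $c\ne0$ in $V$. On the other hand,
\[
\varepsilon_j^{-1}(F(x_j)-F(\rho))\longrightarrow\partial F(c)
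\]
for $F=t(g)$. The same then holds for all $F\in\cT$, since the left side is bounded by $\|F\|$. Hence $\partial F_i(c)=0$ for all $i$, a contradiction. This proves the claim.

The set in (1) is thus the set of solutions in $C\cap\{D\ge\eta\}$, which is compact. If it is empty, compactness gives \eqref{lip} on all of $C$, with a smaller $\kappa$. Every $F\in\cT$ satisfies $|F(x)-F(\rho)|\le\|F\|D(x)$, so \eqref{lip} survives perturbations of norm less than $\kappa$. Spanning $V^*$ is also an open condition, and (2) follows.
\end{proof}

\begin{remark}\label{cheb}
Suppose that $(t(g_1),\dots,t(g_k))$ is good on $C$. By the continuity of $u$ and Chebotarev's theorem, it stays good when the $g_i$ are replaced by nearby Frobenius elements of $k$ distinct primes. So it is enough to find suitable elements of $\Gamma$.
\end{remark}

\subsection{Cutting off the other representations}
Let $\Gamma_1$ be the open normal subgroup on which $\|u(g)-1\|\le|\ell^2|$, and let $\Gamma_0=\Gamma_1\cap\ker\det\rho$. Every $\chi\in\Xi$ is trivial on $\Gamma_1$, because $\rho\otimes\chi\in X$ and the only root of unity congruent to $1$ modulo $\ell^2$ is $1$.

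For $\gamma\in\Gamma_0$ put $Y_\gamma=\log u(\gamma)$, a matrix of trace zero. Let $\fL_0$ be the $\Q_\ell$-span of the $Y_\gamma$, and let $\fL$ be its closure in $M_n(\cB)$. Both are stable under conjugation by $u(\Gamma)$. The formula
\[
[Y_\gamma,Y]=\lim_{\nu\to\infty}\ell^{-\nu}\big(u(\gamma)^{\ell^\nu}Yu(\gamma)^{-\ell^\nu}-Y\big)
\]
shows that $\fL$ is a Lie algebra. The next lemma takes us back from $\fL$ to $\Gamma$.

\begin{lemma}\label{approx}
For $Y\in\fL_0$ there are elements $\gamma_\nu\in\Gamma_0$ such that, as $\nu\to\infty$,
\[
u(\gamma_\nu)=1+\ell^\nu Y+\tfrac12\ell^{2\nu}Y^2+O(|\ell|^{3\nu}).
\]
\end{lemma}

\begin{proof}
Write $Y=\sum_{i=1}^sz_iY_{\delta_i}$ with $z_i\in\Q_\ell$ and $\delta_i\in\Gamma_0$. For large $\nu$, the matrix $E_i=\exp(\frac12\ell^\nu z_iY_{\delta_i})$ lies in the compact group $u(\Gamma_0)$. Take the product $E_1\cdots E_sE_s\cdots E_1$. The commutators in its second order term cancel by symmetry.
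\end{proof}

We also need a matrix version of the $\ell$-adic Weierstrass theorem (cf. \cite{Kaplansky}).

\begin{lemma}\label{proj}
Let $H\in M_N(\cB)$ and $\eta>0$. The closure of $\Q_\ell[H]$ contains an idempotent $e$ such that, for each $x$, $e(x)$ is the spectral projector of $H(x)$ for its eigenvalues of absolute value at least $\eta$.
\end{lemma}

\begin{proof}
The eigenvalues of all the $H(x)$ lie in a bounded subset of one finite extension $L'$ of $\Q_\ell$. Let $a$ be its ramification index and $q$ the size of its residue field. If no eigenvalue has absolute value at least $\eta$, take $e=0$. Otherwise let $R$ be the largest absolute value. Choose $b\in\Z$ with $|\ell|^bR^a=1$, and put $P=(\ell^bH^a)^{q-1}$. Modulo the maximal ideal of $L'$, the eigenvalues of absolute value $R$ give the eigenvalue $1$ of $P(x)$, and the others give $0$.

Hence $Q=P^2-P$ has characteristic polynomial congruent to $z^N$ at every $x$. By Cayley-Hamilton $\sup_x|Q(x)^i|\to0$, and then $\|Q^i\|\to0$ by the Leibniz rule. In particular the ring $\Z[P]=\Z[Q]+P\Z[Q]$ is bounded. The substitution $P\mapsto3P^2-2P^3$ changes $P$ by $(1-2P)Q$ and replaces $Q$ by $Q^2(4Q-3)$. So its iterates converge to an idempotent $e_1$, which is the projector for the eigenvalues of absolute value $R$.

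Repeat the argument with $(1-e_1)H$. The process ends because the valuation of $L'$ is discrete, and $e$ is the sum of the idempotents obtained.
\end{proof}

\section{Proof of the Algorithm}

We start with the lower bounds in Theorem \ref{general}. If $1\ne\chi\in\Xi$ then $\rho\otimes\chi\not\simeq\rho$, by Schur's lemma on $\ker\chi$. So evaluation on a test set $T$ embeds $\Xi$ in $\mu_n(L)^T$, and $\#T\ge r$. A test set is not empty, because $X$ contains reducible representations. A strict one has at least $h$ elements. Hence $\tau(\rho)\ge m$.

\subsection{Dimension two}
In this subsection $n=2$. One prime will have three tasks: to detect a quadratic character, to detect a tangent direction, and to exclude all distant representations. We look for it near an element whose trace cannot vary.

\begin{defi}
An element $\sigma\in\Gamma$ is \emph{rigid} if $u(\varphi\sigma\varphi^{-1})=u(\sigma)^q$ for some $\varphi\in\Gamma$ and some integer $q\ge2$.
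\end{defi}

For such an element define an integer $j$ and an operator $P$ on $\fL$ by
\[
\begin{cases}
j=1,\quad P(Y)=Y&\text{if $\rho(\sigma)$ is not scalar},\\
j=2,\quad P(Y)=u(\varphi)Yu(\varphi)^{-1}-q^{-1}Y&\text{if $\rho(\sigma)$ is scalar}.
\end{cases}
\]
The first part of the next lemma is the argument of Grothendieck's monodromy theorem.

\begin{lemma}\label{rigid}
If $\sigma$ is rigid, then $t(\sigma)$ takes finitely many values and $\partial t(\sigma)=0$. Let $e_\sigma\in\cB$ be the idempotent of the set $X_\sigma=\{x:\tr x(\sigma)=\tr\rho(\sigma)\}$. If $j=2$, then $e_\sigma\tr(u(\sigma)P(Y))=0$ for all $Y\in\fL$.
\end{lemma}

\begin{proof}
The $q$-th power map permutes the eigenvalues of $x(\sigma)$, so they are $(q^2-1)$-th roots of unity. Let $p$ be the polynomial that expresses the trace of the $q$-th power of a matrix of determinant $\det\rho(\sigma)$ in terms of its trace. Then $t(\sigma)=p(t(\sigma))$. If $\alpha,\beta$ are the eigenvalues of $\rho(\sigma)$, then
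\[
p'(\alpha+\beta)=q(\alpha^{q-1}+\alpha^{q-2}\beta+\dots+\beta^{q-1}).
\]
This is $\pm q$ if $\alpha\ne\beta$, and $q^2$ if $\alpha=\beta$. It is never $1$, so $\partial t(\sigma)=0$.

Suppose that $\rho(\sigma)$ is the scalar $\zeta$, and put $N=e_\sigma(\zeta^{-1}u(\sigma)-1)$. We have $e_\sigma t(\sigma)=2\zeta e_\sigma$ in $\cB$, so $N^2=0$ by Cayley-Hamilton. As $\zeta^q=\zeta$, we get $u(\varphi)Nu(\varphi)^{-1}=qN$. Therefore
\[
\tr(NP(Y))=\tr(u(\varphi)^{-1}Nu(\varphi)Y)-q^{-1}\tr(NY)=0.
\]
Since $\tr P(Y)=0$ as well, the last assertion follows.
\end{proof}

\begin{prop}\label{key}
Let $k\ge\max(h,1)$ and $\sigma_1,\dots,\sigma_k\in\Gamma$, with $\sigma=\sigma_1$ rigid. Let $C\subset X$ be closed. Assume that $C$ contains no representation isomorphic to $\rho\otimes\chi$ with $\chi\ne1$ and $\chi(\sigma_i)=1$ for all $i$. Then there are $g_i\in\sigma_i\Gamma_1$ such that $(t(g_1),\dots,t(g_k))$ is good on $C$.
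\end{prop}

\begin{proof}
\emph{Step 1: a ring of functions that acts on $\fL'$.} Let $\fL'\subset\fL$ be the closed span of the brackets. Let $\cA\subset\cB$ be the closed unital $\Q_\ell$-algebra generated by the $\tr(Y^2)$, $Y\in\fL$. For $2\times2$ matrices $Y,U,W$ of trace zero, and $\Theta=(\ad Y)^2$, we have
\[
4\tr(Y^2)\,[U,W]=[\Theta U,W]+[U,\Theta W]+\Theta[U,W].
\]
It is enough to check this polynomial identity for $Y=\operatorname{diag}(1,-1)$ and $U,W$ in the standard basis. It shows that $\cA\fL'\subset\fL'$. This kind of module structure goes back to Pink \cite{Pink}.

For $\gamma\in\Gamma_0$, the element $t(\gamma)=2\sum_i(\tr(Y_\gamma^2)/2)^i/(2i)!$ lies in $\cA$. By Lemma \ref{irred}, $\partial$ is not zero on $\cA$ if $h>0$, and for every $x$ that is not a twist of $\rho$ there is $a\in\cA$ with $a(x)\ne a(\rho)$.

Evaluation at $x$ maps $\cA$ onto a subfield of $L$, so its kernel $\mathfrak m_x$ is a maximal ideal. We claim that $X_\rho=\{x:\mathfrak m_x=\mathfrak m_\rho\}$ consists of finitely many isomorphism classes. The field $\cA/\mathfrak m_\rho$ has finitely many $\Q_\ell$-embeddings in $L$, so there are finitely many possibilities for $\tr x|_{\Gamma_0}$. Take $\delta_1,\dots,\delta_4\in\Gamma_0$ whose images under $\rho$ form a basis of $M_2(L)$. The Gram determinant $\det(t(\delta_i\delta_{i'}))$ is not in $\mathfrak m_\rho$, so $x|_{\Gamma_0}$ is absolutely irreducible for $x\in X_\rho$. Its trace thus determines it, and by Schur's lemma it determines $x$ up to an element of $\Xi$. This proves the claim.

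\emph{Step 2: a function that works on $X_\rho$.} For $W\in\fL$ put
\[
\Phi_W=\tr\big(u(\sigma)P(W)^j\big)\in\cT.
\]
Then $\Phi_W(\rho\otimes\chi)=\chi(\sigma)\Phi_W(\rho)$, and $\Phi_{aW}=a^j\Phi_W$ for $a\in\cA$ and $W\in\fL'$.

The value $\Phi_W(\rho)$ is a linear or quadratic form in $W(\rho)\in\mathfrak{sl}_2(L)$, and this form is not zero. For $j=1$ the reason is that $\rho(\sigma)$ is not scalar. For $j=2$, conjugation by $\rho(\varphi)$ has eigenvalues $1,\mu,\mu^{-1}$, at most one of which equals $q^{-1}$. So $P$ has rank at least $2$ at $\rho$, and the non-degenerate ternary form $\tr(Y^2)$ vanishes on no plane.

By Lemma \ref{irred}(1), the values of $\fL$ at $\rho$ span an absolutely irreducible Lie subalgebra of $\mathfrak{sl}_2(L)$, which must be all of it. So the values of $\fL'$ span it too, and there is $W\in\fL'$ with $\Phi_W(\rho)\ne0$.

A $\Q_\ell$-vector space is not a finite union of proper subspaces. By Step 1 there is thus a single $a\in\cA$ such that $a(x)\ne a(\rho)$ for all $x\in X_\rho$ that are not twists of $\rho$, and $\partial a\ne0$ if $h>0$. For these $x$, and for $h>0$ respectively, the expressions
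\[
(a(x)+z)^j\Phi_W(x)-(a(\rho)+z)^j\Phi_W(\rho),\qquad j\Phi_W(\rho)\partial a+(a(\rho)+z)\partial\Phi_W
\]
are non-zero polynomials in $z$. Replace $W$ by $(a+z)W$, with $z\in\Q_\ell$ outside a finite set. We obtain:
\begin{enumerate}[(i)]
\item $\Phi_W(\rho)\ne0$, and $\partial\Phi_W\ne0$ if $h>0$;
\item $\Phi_W(x)\ne\Phi_W(\rho)$ for all $x\in X_\rho$ that are not twists of $\rho$.
\end{enumerate}

\emph{Step 3: the cut-off.} By Remark \ref{choice}, choose $g_i\in\sigma_i\Gamma_1$ for $i\ge2$ such that $\tr\rho(g_i)\ne0$ and $\partial\Phi_W,\lambda_{g_2},\dots,\lambda_{g_k}$ span $V^*$. Let $\Sigma$ be the set of solutions in $C$ for $(\Phi_W,t(g_2),\dots,t(g_k))$ that are not isomorphic to $\rho$. It is compact by Proposition \ref{local}. If $\rho\otimes\chi$ is a solution, then $\chi(\sigma_i)=1$ for all $i$. So $\Sigma$ contains no twist of $\rho$, and by (ii) it does not meet $X_\rho$.

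For $x\in\Sigma$ the maximal ideals $\mathfrak m_x$ and $\mathfrak m_\rho$ are distinct, so some element of $\cA$ is $0$ at $x$ and $1$ at $\rho$. By Lemma \ref{proj}, with $N=1$ and $\eta=1$, it can be taken idempotent. It then vanishes near $x$. A finite product of such elements is an idempotent $e\in\cA$ that is $1$ at $\rho$ and $0$ on $\Sigma$.

Now $eW\in\fL'$, and $\Phi_{eW}=e\Phi_W$ has the same value at $\rho$ and the same $\partial$ as $\Phi_W$. The equation $e(x)\Phi_W(x)=\Phi_W(\rho)\neq0$ forces $e(x)=1$, hence $x\notin\Sigma$. Therefore $(\Phi_{eW},t(g_2),\dots,t(g_k))$ is good on $C$.

\emph{Step 4: back to the group.} By Proposition \ref{local}, the tuple stays good if $eW$ is replaced by a nearby $W'\in\fL_0$. Apply Lemma \ref{approx} to $Y=P(W')\in\fL_0$, and put
\[
\Psi_\nu=j\,\ell^{-j\nu}\big(t(\sigma\gamma_\nu)-t(\sigma)-(j-1)\ell^\nu\tr(u(\sigma)Y)\big)\in\cT.
\]
Then $\Psi_\nu\to\Phi_{W'}$, so $(\Psi_\nu,t(g_2),\dots,t(g_k))$ is good on $C$ for large $\nu$. By Lemma \ref{rigid},
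\[
e_\sigma\,t(\sigma\gamma_\nu)=e_\sigma\big(\tr\rho(\sigma)+j^{-1}\ell^{j\nu}\Psi_\nu\big)\quad\text{in }\cB.
\]
Thus $\partial t(\sigma\gamma_\nu)$ is a non-zero multiple of $\partial\Psi_\nu$, and the two functions have the same solutions in $X_\sigma$. For large $\nu$, $t(\sigma\gamma_\nu)$ has no solution outside $X_\sigma$, because it converges uniformly to $t(\sigma)$, which takes finitely many values. We can take $g_1=\sigma\gamma_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, {\rm(1)} and {\rm(2)}]
Let $\bar\Gamma\simeq(\Z/2\Z)^r$ be the quotient of $\Gamma$ dual to $\Xi$. If $k\ge\max(h,1)$, the elements $\sigma_1,\dots,\sigma_k$ generate $\bar\Gamma$ and $\sigma_1$ is rigid, then Proposition \ref{key} with $C=X$ and Remark \ref{cheb} give $\tau(\rho)\le k$. The identity is rigid, so $\tau(\rho)\le\max(r+1,h)$. To get $\tau(\rho)=m$ we may assume $r>0$, and it is enough to find a rigid element that is non-trivial in $\bar\Gamma$.

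If $\ell$ is odd, take an element of a pro-$2$ Sylow subgroup of $\Gamma$ that is non-trivial in $\bar\Gamma$. Its image under $u$ has finite order, since $u(\Gamma_1)$ is pro-$\ell$, so it is rigid with $\varphi=1$. If some $\chi$ ramifies at a real place, take the complex conjugation there. If some $\chi$ ramifies at $\p\nmid2$, let $\sigma$ generate a pro-$2$ Sylow subgroup of the local inertia group; this subgroup is isomorphic to $\Z_2$. Then $\chi(\sigma)=-1$. By the Frattini argument the subgroup is normalized by a lift $\varphi$ of Frobenius, and $\varphi\sigma\varphi^{-1}=\sigma^{N\p}$. This proves (1).

For (2), take all $\sigma_i=1$. Let $C$ be the closed set of those $x$ such that
\[
\sup_g|\tr x(g)-\tr\rho(g)|\le\sup_g|\chi(g)\tr x(g)-\tr\rho(g)|\quad\text{for all }\chi\in\Xi.
\]
It contains no non-trivial twist of $\rho$. We obtain $k$ primes, with Frobenius elements in $\Gamma_1$, that give a tuple good on $C$. Twisting does not change the traces at these primes, and every $x\in X$ has a twist in $C$. This proves (2).
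\end{proof}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{general}{\rm(3)}]
By Remark \ref{choice}, choose $T_1=\{g_1,\dots,g_m\}\subset\Gamma$ such that $\tr\rho(g_i)\ne0$, the $\lambda_{g_i}$ span $V^*$, and no $\chi\ne1$ in $\Xi$ is trivial on $T_1$.

The values of $\fL$ at $\rho$ form the Lie algebra $\mathfrak g$ of the $\ell$-adic Lie group $\rho(\Gamma_0)$. It has trace zero and acts absolutely irreducibly, so it is semisimple. A semisimple Lie algebra in characteristic zero has two generators. After scaling they are $Y_a(\rho)$ and $Y_b(\rho)$ with $a,b\in\Gamma_0$. Let $\Pi$ be the abstract group generated by $a$ and $b$. Then $\rho|_\Pi$ is absolutely irreducible.

We first find $T_2\subset\Pi$, of size less than $2n^2$, such that agreement with $\rho$ on $T_2$ implies agreement on $\Pi$. Start with $T_2=\emptyset$. Consider the Zariski closure in $\SL_n\times\SL_n$ of the pairs $(x(a),x(b))$, where $x\in X$ agrees with $\rho$ on $T_2$ but not on $\Pi$. If it is not empty, choose such representations $x_1,\dots,x_s$ giving a point on each irreducible component. The image of $\Pi$ under $\rho\times x_1\times\dots\times x_s$ has connected Zariski closure, because the eigenvalues of its two generators are congruent to $1$ modulo $\ell^2$ and so generate a torsion-free group. Each $\tr x_i-\tr\rho$ is a non-zero function on this irreducible variety, so at some $w\in\Pi$ none of them vanishes. Adding $w$ to $T_2$ lowers the dimension of the closure. It is empty after at most $2n^2-1$ steps.

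Let $\Sigma$ be the set of $x\not\simeq\rho$ that agree with $\rho$ on $T_1\cup T_2$. It is compact by Proposition \ref{local}, and it contains no twist of $\rho$. For $x\in\Sigma$ we have $x|_\Pi\simeq\rho|_\Pi$. Let $\fJ$ be the ideal of the $Z\in\fL$ with $Z(\rho)=0$. Then $\fL$ is the sum of $\fJ$ and the Lie algebra generated by $Y_a$ and $Y_b$.

Let $x\in\Sigma$. If $\fJ(x)=0$, the matrix that conjugates $\rho|_\Pi$ to $x|_\Pi$ conjugates $Y(\rho)$ to $Y(x)$ for all $Y\in\fL$. Then $x$ agrees with $\rho$ on $\Gamma_0$, and is a twist by Lemma \ref{irred}, which is false. So $\fJ(x)$ is a non-zero ideal of the irreducible Lie algebra $\fL(x)$. By Engel's theorem there is $Z\in\fJ$ with $Z(x)$ not nilpotent. As $Z(x)$ has trace zero, $\ad Z(x)$ has an eigenvalue of some absolute value $\eta>0$.

Apply Lemma \ref{proj} to $\ad Z$ acting on $M_n(\cB)$. We get an idempotent operator $e$ with $e\fL\subset\fJ$, whose support $\{y:e(y)\ne0\}$ is an open and closed neighbourhood of $x$. The kernel of $e(y)$ is a unital subalgebra of $M_n(L)$, because $\ad Z(y)$ is a derivation and the numbers of absolute value less than $\eta$ form an additive group. For $y\in\Sigma$, the matrices $Y_a(y)$ and $Y_b(y)$ generate $M_n(L)$. So $eY_a$ and $eY_b$ have no common zero on the part of $\Sigma$ in the support of $e$.

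Cover $\Sigma$ by the supports of finitely many such operators $e_1,\dots,e_s$, and put
\[
W_1=\sum_i\ell^{iM}e_iY_a,\qquad W_2=\sum_i\ell^{iM}e_iY_b.
\]
By compactness, for large $M$ the first $i$ with $e_i(y)\ne0$ gives the dominant term of $(W_1(y),W_2(y))$ at every $y\in\Sigma$. So $W_1,W_2\in\fJ$ have no common zero on $\Sigma$.

Choose $w_1,\dots,w_{n^2}\in\Pi$ whose images under $\rho$, and hence under every $y\in\Sigma$, form a basis of $M_n(L)$. There is $\kappa>0$ with $\max_{i,j}|\tr(y(w_i)W_j(y))|\ge\kappa$ on $\Sigma$. By Lemma \ref{approx} there are $\nu$ and $\delta_1,\delta_2\in\Gamma_0$ with $\|\ell^{-\nu}(u(\delta_j)-1)-W_j\|<\kappa$. For $y\in\Sigma$ we have $\tr y(w_i)=\tr\rho(w_i)$, and $W_j(\rho)=0$, so
\[
\big|\ell^{-\nu}\big(\tr y(w_i\delta_j)-\tr\rho(w_i\delta_j)\big)-\tr(y(w_i)W_j(y))\big|<\kappa.
\]
Hence no $y\in\Sigma$ agrees with $\rho$ on $T_3=\{w_i\delta_j\}$. The set $T_1\cup T_2\cup T_3$ has at most $m+4n^2$ elements and gives a tuple good on $X$. We conclude by Remark \ref{cheb}.
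\end{proof}

\subsection{Comparison with a Galois representation}
Suppose that both checks of \S\ref{alg1} succeed, and let $x\in X$ agree with $\rho$ on $T$. By step (3) we may replace $x$ by $B^{-1}xB$ and write $x=(1+\varpi^ic)\rho$, with $i\ge M$ and $c$ integral. The reduction of $c$ modulo $\varpi^M$ is in the list of step (2). Let $A$ be the matrix found there. Since $2(i-b)\ge i+1$, the conjugate of $x$ by $1+\varpi^{i-b}A$ is congruent to $\rho$ modulo $\varpi^{i+1}$. By induction $\tr x=\tr\rho$, so $x\simeq\rho$.

Next consider the classes in $V$ of the integral cocycles killed by all $\lambda_{\Frob_\p}$, $\p\in T$. They form a finitely generated $\Om$-module, which is divisible by $\varpi$ by step (2). So it is zero, and $T$ is strict.

Conversely, let $T$ be a strict test set. The integral cocycles that are coboundaries over $L$ form a finitely generated module. Choose $b$ such that $\varpi^b$ multiplies them into the coboundaries of $M_n(\Om)$. If step (2) failed for all $M$, the offending cocycles would form an inverse system of non-empty finite sets. A point of its limit is an integral cocycle killed by all $\lambda_{\Frob_\p}$, hence a coboundary over $L$, which contradicts the choice of $b$. So step (2) succeeds for some $M$. If step (3) failed for this $M$ and all $M'$, we would get in the same way an $x\in X$ that agrees with $\rho$ on $T$ and is not isomorphic to it. Thus the algorithm stops if and only if $k\ge\tau(\rho)$. The same argument applies to the variant of Remark \ref{twistalg}, which stops for $n=2$ and $k\ge\max(h,1)$ by Theorem \ref{general}(2).

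\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
We have $h\le4$ by Proposition \ref{hbound}. This gives the statement on twists, and also $\tau(\rho_{\E,2})\le4$ if $r\le3$. For $r\ge4$ we need some $\chi\in\Xi$ ramified at an odd prime. Write $K=\Q(\sqrt{-D})$ with $D$ squarefree. If $D$ has an odd prime factor, take the character of $K(\sqrt[4]{-D})$. Otherwise $D\in\{1,2\}$, the class number is $1$, and $\#S=r-1\ge3$. So $S$ contains an odd prime $(\pi)$, and we take $K(\sqrt\pi)$. In both cases $\tau(\rho_{\E,2})=r$.
\end{proof}

\begin{remark}
If $L$ has residue field $\mathbb F_2$, as in \cite{DGP}, the determinant can be checked on $T$ too. Indeed $\Om^\times$ is then a pro-$2$ group, and the Frobenius elements of a test set generate the maximal abelian pro-$2$ quotient of $\Gamma$.
\end{remark}

\subsection{Comparison with an automorphic form}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(2)} and {\rm(3)}]
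We use the notation of \S\ref{alg2}. Two elements $x,y\in X$ that agree on $T_0$ have the same trace. This is Faltings' lemma \cite{Faltings}: the $\Om$-algebra spanned by $(x,y)(\Gamma)$ has rank at most $8$, so by Nakayama's lemma it is spanned by the Frobenius elements above $T_0$. Let $X_\Lambda$ be the set of $x\in X$ whose traces on $T_0$ lie in $\Lambda$. It gives only finitely many trace functions. It contains all the $\rho_{f,2}$ under consideration, and the twists of $\rho$ by Hasse's bound.

Suppose that the algorithm outputs $T$, and that $a_\p(f)=a_\p(\E)$ on $T$. Then $\rho_{f,2}$ agrees with $\rho$ on $T_0$ modulo $\varpi^M$, and therefore exactly, by the choice of $M$. So $\rho_{f,2}\simeq\rho$, and Lemma \ref{bad} gives $L(f,s)=L(\E,s)$, factor by factor. The converse is clear.

By Lemma \ref{irred}(3), if $x$ is not a twist of $\rho$ then $\tr x\ne\tr\rho$ on a dense open subset of $\Gamma$. So there is a dense open set on which $\tr\rho\ne0$ and on which this inequality holds for all such $x\in X_\Lambda$. Choose $r$ primes with Frobenius elements in this set that form a basis of $\bar\Gamma$. Every $x\in X_\Lambda$ that agrees with $\rho$ at these primes is isomorphic to $\rho$. By the inverse limit argument above, they pass step (4) for large $M$, so the algorithm stops. For the variant up to twist, choose one prime with Frobenius element in the dense open set and trivial in $\bar\Gamma$. This proves (2).

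Finally, if $\#T<r$ then some $\chi\ne1$ is trivial on $T$, and $\rho_{\E,2}\otimes\chi$ violates the property in (1). By the main theorem of \cite{OpenAI} there is a newform $f_\E$ with the same local parameters as $\E$, and $f_\E\otimes\chi$ violates the property in (2). This is our only use of \cite{OpenAI}.
\end{proof}

\section{Examples}

Let $K=\Q(\sqrt{-23})$ and $\omega=\frac{1+\sqrt{-23}}2$. The class number is $3$, so $r=\#S+1$. The primes $2$, $3$ and $13$ split in $K$. The 2008 version of \cite{DGP} treats the curves
\begin{align*}
\E_1&:\ y^2+\omega xy+y=x^3+(1-\omega)x^2-x,\\
\E_2&:\ y^2+\omega xy=x^3-x^2-(\omega+6)x,\\
\E_3&:\ y^2=x^3-\omega x^2+(4\omega-1)x-5,
\end{align*}
of conductors $\bar\p_2\p_{13}$, $\p_2\bar\p_3$ and $\p_2^2\bar\p_2^3$. None has complex multiplication. The first two have primes of multiplicative reduction. For the third, $c_4=-16(3+11\omega)$ is divisible by only one of the primes above $3$, so the $j$-invariant is not rational and has no real conjugate.

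The table compares the number of rational primes below the sets listed in \cite{DGP} with the least size of a test set, which is given by Theorem \ref{main}.
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Curve}&S\text{: primes above}&\text{Rational primes in \cite{DGP}}&\text{Least number of primes of }K\\
\hline
\E_1&2,\ 13,\ 23&7&6\\
\E_2&2,\ 3,\ 23&38&6\\
\E_3&2,\ 23&55&4\\
\hline
\end{array}
\]
For $\E_2$, a non-cubic set would have at least $41$ elements. The last column is the same for every coefficient field $L$. We have not computed the primes themselves.

The curves $\E_1$ and $\E_2$ are semistable and the class number is odd, so each of their non-trivial quadratic twists has a prime of additive reduction. By Theorem \ref{main}(2) and Lemma \ref{bad}, a single Hecke eigenvalue therefore decides whether a rational newform of squarefree level supported on $S$ corresponds to the curve.

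\end{document}
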